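# Beyond the Square Root: Explicit Dictionaries for Convolutional Sparse Coding at Nearly Linear Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convolutional sparse model describes a long signal as a sum of shifted copies of a few filters of length $n$. Its deterministic theory rests on the mutual coherence, and therefore certifies only $O(\sqrt n)$ active atoms per stripe, whatever the filters are. The same square-root bottleneck limits explicit Fourier sampling schemes. We remove it in both settings. For every fixed number of filters and every $\varepsilon>0$, we construct filters in deterministic polynomial time for which Basis Pursuit recovers every code with $n^{1-\varepsilon}$ non-zeros per stripe, at every signal length. With two or more filters, no dictionary allows $n$. The recovery is stable, and its error is controlled locally. Along the way we construct, for all $k\le N$, a set of $kN^{o(1)}$ rows of the $N$-point discrete Fourier transform from which Basis Pursuit stably recovers every $k$-sparse vector.

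## I. Introduction

Sparse modeling explains a signal as $\mathbf X=\mathbf D\boldsymbol\Gamma$, where $\mathbf D$ is a dictionary of atoms and the code $\boldsymbol\Gamma$ has few non-zeros. The standard convex method for finding the code is Basis Pursuit (BP) [1]:
$$\min_{\boldsymbol\Gamma}\ \|\boldsymbol\Gamma\|_1\quad\text{s.t.}\quad \mathbf D\boldsymbol\Gamma=\mathbf X .$$
In convolutional sparse coding [2], the atoms are all the shifts of $m$ filters of length $n$.

Papyan, Sulam and Elad [3] showed that sparsity in this model should be counted locally, within stripes of $2n-1$ consecutive locations. They proved that BP succeeds when every stripe has fewer than $\frac12(1+1/\mu(\mathbf D))$ non-zeros, where $\mu(\mathbf D)$ is the largest absolute inner product between distinct unit-norm atoms. This guarantee is deterministic and does not depend on the signal length. However, for $m\ge2$ the Welch bound [4] caps it at $O(\sqrt n)$, while a count of degrees of freedom suggests order $n$.

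This gap is the convolutional case of the *square-root bottleneck*, a central obstacle in deterministic compressed sensing [5], [6]. It leads to three questions:

1. Can one construct filters, without randomness, for which BP recovers all codes with nearly $n$ non-zeros per stripe?
2. In the more basic setting of Fourier measurements, can one list about $k$ frequencies from which BP recovers all $k$-sparse vectors?
3. Can such recovery be stable and, in the convolutional case, local?

We answer all three positively. Throughout, *explicit* means computable deterministically in polynomial time. To our knowledge, these are the first explicit constructions with nearly linear sparsity guarantees for BP, either for convolutional dictionaries or for Fourier sampling on cyclic groups. The results are asymptotic and concern designed filters. They establish null space properties, and we do not claim the Restricted Isometry Property (RIP).

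Section II reviews earlier work and Section III fixes the model. Section IV introduces the combinatorial tool that replaces coherence. Sections V and VI state the guarantees, and Section VII concludes. The remaining proofs are in the Appendix.

## II. Explicit Sparse Recovery – Preliminaries

For a general dictionary, coherence certifies BP up to $\frac12(1+1/\mu)$ non-zeros [7]. With $M$ rows and at least $2M$ columns, this is $O(\sqrt M)$.

Randomness does much better. The RIP holds with $k\,\mathrm{polylog}\,N$ random Fourier samples [8], [9], and with as many samples of a random convolution [10]. These theorems do not identify any particular good matrix. Deterministic filters have also been analyzed when the sampling locations are random [11].

Several explicit matrices pass the bottleneck. Bourgain, Dilworth, Ford, Konyagin and Kutzarova [12] obtained the RIP at sparsity $M^{1/2+\varepsilon_0}$, for a very small $\varepsilon_0$. Lossless expanders give BP guarantees with $k^{1+\varepsilon}\mathrm{polylog}\,N$ rows [13], [14]. Neither construction is convolutional or a partial Fourier matrix.

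The work closest to ours is that of Cheraghchi and Indyk [15], who achieve $k^{1+\varepsilon}\mathrm{polylog}\,N$ explicit samples of the Walsh–Hadamard transform. They hash the signal by sampling on subspaces of a binary vector space. A cyclic group may have no nontrivial proper subgroups, and the explicit robust schemes for it use at least order $k^2$ samples [16], [17]. Prony's method needs only $2k$ samples, but it is exponentially ill-conditioned on clustered supports.

We will use one standard recovery result [5, Theorems 4.22 and 4.25]. Suppose that, for all $x$ and all $|S|\le k$,
$$\|x_S\|_2\le \frac{1}{9\sqrt k}\|x_{S^c}\|_1+\tau\|Ax\|_2. \tag{1}$$
If $\|Ax-y\|_2\le\zeta$ and $x^\sharp$ minimizes $\|x'\|_1$ subject to $\|Ax'-y\|_2\le\zeta$, then
$$\|x^\sharp-x\|_2\le \frac{C}{\sqrt k}\min_{|S|\le k}\|x_{S^c}\|_1+C\tau\zeta, \tag{2}$$
where $C$ is an absolute constant.

## III. The Convolutional Setting

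Let $\mathbf d_1,\dots,\mathbf d_m\in\mathbb R^n$ have unit norm, and let $N\ge2n-1$. A code is a tuple $\boldsymbol\Gamma=(x_1,\dots,x_m)$ of vectors in $\mathbb R^N$. The dictionary acts by cyclic convolution:
$$\mathbf D\boldsymbol\Gamma=\sum_{\ell=1}^m\mathbf d_\ell*x_\ell .$$

**Definition 1** ([3])**.** A *stripe* consists of the entries of all $m$ components at $2n-1$ cyclically consecutive locations. The quantity $\|\boldsymbol\Gamma\|_{0,\infty}$ is the largest number of non-zeros in a stripe. We use the same notation for supports.

When $m\ge2$, the codes $(\mathbf d_2,0,0,\dots)$ and $(0,\mathbf d_1,0,\dots)$ produce the same signal. Hence no method recovers all codes with $\|\boldsymbol\Gamma\|_{0,\infty}\le n$. The best possible exponent of $n$ is thus $1$, whereas coherence reaches $1/2$.

## IV. From Coherence to Isolation

Our approach is to approximate each sparse sequence, in the $\ell_\infty$ norm, by a sequence with prescribed frequencies. We do this by replacing every spike with a wide bump, which occupies few frequencies. The task is to find a small list of bump shapes that keeps overlaps low for every support.

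### A. Boxes

Write $\mathbb T=\mathbb R/\mathbb Z$, let $\|\theta\|$ be the distance from $\theta$ to the nearest integer, and put $e_\theta(j)=e^{2\pi i\theta j}$. For $f\in\ell_1(\mathbb Z)$, let $\hat f(\theta)=\sum_jf(j)e_{-\theta}(j)$. The *spectrum* of $f$ is the set where $\hat f\ne0$.

Let $P$ be a sufficiently large integer, and set
$$Q=e^{\sqrt{\log P\log\log P}},\qquad h=\left\lceil\sqrt{\frac{\log P}{\log\log P}}\right\rceil,\qquad \lambda=\lceil\log^3P\rceil .$$
Let $b$ be the largest prime with $b^{h+1}\le P/8$. By Bertrand's postulate,
$$8h\le b\le Q,\qquad \lambda^h=Q^{O(1)},\qquad \Big(\frac b{16h}\Big)^h\ge \frac{P}{Q^{O(1)}}. \tag{3}$$
Every fixed power of $Q$ is $P^{o(1)}$.

**Definition 2.** Let $u$ be invertible modulo $P$, and let $R$ be a power of two. The family $\mathcal B(u,R)$ contains one *box* for each $a\in\{1,\dots,b-1\}$ and each choice of powers of two $1\le r_0,\dots,r_{h-1}\le b/(8h)$ with product $R$. This box is
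$$B=\Big\{\sum_{t=0}^{h-1}j_ts_t:\ j_t\in\mathbb Z,\ |j_t|<r_t\Big\},\qquad s_t=uab^t\bmod P\in[0,P).$$
We call $R$ its *volume*, and write $qB$ for its $q$-fold sumset.

Suppose the $j_t$ are not all zero and $|j_t|\le4(r_t-1)$. Then $a\sum_tj_tb^t$ is a non-zero integer of absolute value at most $P/8$. Consequently, the elements of $2B$ have unique representations and are distinct modulo $P$. Moreover,
$$B\subset[-Pb/8,\,Pb/8],\qquad R\le|qB|\le(2q)^hR,\qquad b\,|\mathcal B(u,R)|\le\Lambda,$$
where $q\ge1$ and $\Lambda=b^2(\log_2b)^h=Q^{O(1)}$.

| Symbol | Meaning |
|---|---|
| $N,\ n,\ m$ | signal length, filter length, number of filters |
| $P$ | length of the intervals on which sparsity is measured |
| $b,\ h$ | base and number of digits |
| $Q^{O(1)},\ \Lambda$ | overheads of size $P^{o(1)}$ |
| $\mathcal B(u,R)$ | boxes with dilation $u$ and volume $R$ |
| $\rho=1/(Pb)$ | frequency resolution |

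*Table I. Notation.*

### B. Isolating the Non-Zeros

**Lemma 1.** *Let $S\subset\mathbb Z$ be finite, with at most $k$ points among any $P$ consecutive integers. Suppose $kR\le(b/(16h))^h$. Then $S$ has a partition into sets $S_B$, $B\in\mathcal B(u,R)$, such that*
$$1_{S_B}*1_B\le b\quad\text{everywhere.}$$
*If $S\subset[0,P)$, the bound also holds for convolution modulo $P$.*

*Proof.* Consider first a non-empty set $A$ of at most $k$ integers. Split it into residue classes modulo $b$ and keep a smallest non-empty class. Split that class modulo $b^2$ and again keep a smallest one. Continue up to $b^h$, and let $i$ be a surviving element. If $k_t$ is the number of non-empty classes in the split modulo $b^{t+1}$, then $\prod_tk_t\le k$.

Let $r_t$ be the largest power of two not exceeding $\max\{1,b/(8hk_t)\}$. Then $r_t\ge b/(16hk_t)$, so $\prod_tr_t\ge R$. Halve some of the $r_t$ until the product equals $R$.

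Call $a$ *bad* if there are $t$, $j$ and $i'\in A$ with
$$0<|j|\le2(r_t-1),\qquad i'\equiv i+ajb^t\pmod{b^{t+1}} .$$
Since $b$ is prime, each pair $(t,j)$ makes at most $k_t$ values of $a$ bad. The total is at most $\sum_t4(r_t-1)k_t\le b/2$, so some $a$ is not bad. For this $a$, no other element of $A$ has the form $i+a\sum_tj_tb^t$ with $|j_t|\le2(r_t-1)$. Indeed, the first non-zero $j_t$ would make $a$ bad.

Assign the parameters $(a,r_0,\dots,r_{h-1})$ to $i$, delete $i$, and repeat. Two elements with the same parameters never differ by such a sum, because the one deleted first excludes the other.

Now let $S$ lie in an interval of $P$ integers. Map it into $[0,P)$ by $i\mapsto u^{-1}i\bmod P$, and run the procedure separately on each half of $[0,P)$. Within a half, a difference that is congruent to $a\sum_tj_tb^t$ modulo $P$ is equal to it. Thus the sets $i+B$ that come from one half and have the same $B$ are disjoint modulo $P$. This gives the bound $2$, also cyclically.

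For general $S$, cut $\mathbb Z$ into intervals of length $P$ and treat each separately. At most $b/4+2$ intervals contribute at any point, and $2(b/4+2)\le b$. ∎

The same $a$ serves all $h$ digits, and this is what keeps the family small. Reusing one seed across blocks is an idea from randomness extraction [18]. Removing a leaf of low branching from a residue tree appears in the adaptive sparse Fourier transform of Kapralov, Velingker and Zandieh [19].

## V. Guarantees for Ideal Signals

### A. Explicit Fourier Sampling

A smooth bump on a box of volume $R$ essentially occupies a fraction $Q^{O(1)}/R$ of the frequencies. Lemma 1 allows $R$ to be nearly $P/k$. This leads to our first result.

**Theorem 3** (Explicit Fourier sampling at nearly linear rate)**.** *For all $N\ge3$ and $1\le k\le N$, one can construct in deterministic polynomial time a set $\Omega\subset\frac1N\mathbb Z/\mathbb Z$ with*
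$$|\Omega|\le k\cdot e^{O(\sqrt{\log N\log\log N})}$$
*such that the matrix $A=|\Omega|^{-1/2}\big(e^{-2\pi i\theta j}\big)_{\theta\in\Omega,\,0\le j<N}$ satisfies (1) with $\tau=3\sqrt{|\Omega|/k}$.*

*In particular, BP recovers every $k$-sparse vector in $\mathbb C^N$ from these samples, and (2) holds with $\tau=N^{o(1)}$.*

There is no arithmetic condition on $N$. When $k\ge N^c$ for a fixed $c>0$, the number of samples is $k^{1+o(1)}$, so the exponent is optimal.

### B. Splitting the Spectrum

Convolution poses a further difficulty. At each frequency we observe only one linear combination of the $m$ components. We would like to give each filter its own sampling set, but the sets built for Theorem 3 need not have disjoint translates. We need a sampling set whose complement is also a sampling set.

From here on, $P$ is prime. Let $\mathcal S(\delta)$ consist of the finitely supported $z:\mathbb Z\to\mathbb C$ with $\|z\|_\infty\le1$ and at most $P^{1-\delta}$ non-zeros among any $P$ consecutive entries.

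**Definition 4.** A set $\Omega\subset\mathbb T$ is *$(\delta,\delta',\eta,W)$-adequate* if every $z\in\mathcal S(\delta)$ is within $\ell_\infty$ distance $\eta$ of a finite sum $\sum_qf_q*z_q$, where each $z_q\in\mathcal S(\delta')$, each $f_q$ has spectrum in $\Omega$, and $\sum_q\|f_q\|_1\le W$.

The sum has spectrum in $\Omega$. Its ingredients $z_q$ are still sparse, so they can be approximated again using a second set of frequencies.

**Theorem 5** (Splitting the spectrum)**.** *Fix $0<\delta<1$ and $K>0$. For every sufficiently large prime $P$, one can construct in deterministic polynomial time two sets $\Omega^+,\Omega^-\subset\mathbb T$ such that:*

1. *each is a finite union of arcs and is symmetric about $0$;*
2. *their distance is at least $\rho$;*
3. *both are $(\delta,\delta/2,Q^{-K},Q^{O(1)})$-adequate.*

To build $\Omega^+$, we take several shifted copies of a sampling set and cut holes in each. The holes of each copy themselves form a sampling set, built from much smaller boxes. Each frequency lies in boundedly many copies, so an approximation using $\Omega^-$ can pass through all the relevant holes. Different copies have holes in independent directions, so an approximation using $\Omega^+$ can send each spike to a copy whose holes barely affect it.

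### C. Recovery by Basis Pursuit

Splitting repeatedly gives $m$ separated sets. We use them as the passbands of the filters.

**Theorem 6** (Explicit filters at nearly linear stripe sparsity)**.** *Fix $m\ge2$ and $0<\varepsilon<1$. For every sufficiently large $n$, one can construct in deterministic polynomial time unit-norm filters $\mathbf d_1,\dots,\mathbf d_m\in\mathbb R^n$ with the following property. For every $N\ge2n-1$, every code $\boldsymbol\Delta$, and every support $\mathcal T$ with $\|\mathcal T\|_{0,\infty}\le n^{1-\varepsilon}$,*
$$\|\boldsymbol\Delta_{\mathcal T}\|_1\le\tfrac1{10}\|\boldsymbol\Delta\|_1+2m\|\mathbf D\boldsymbol\Delta\|_1. \tag{4}$$
*Consequently, every $\boldsymbol\Gamma$ with $\|\boldsymbol\Gamma\|_{0,\infty}\le n^{1-\varepsilon}$ is the unique BP solution for the signal $\mathbf D\boldsymbol\Gamma$.*

The model, the sparsity measure and the algorithm are those of [3]. Supports, signs and amplitudes are arbitrary. The total number of non-zeros allowed grows from order $N/\sqrt n$ to order $N/n^{\varepsilon}$.

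## VI. Guarantees for Corrupted Signals

Now let $\mathbf Y=\mathbf D\boldsymbol\Gamma+\mathbf E$, with both $\boldsymbol\Gamma$ and $\mathbf E$ arbitrary. Call a weight $w:\mathbb Z_N\to(0,1]$ *slowly varying* if $|\log w(t+1)-\log w(t)|\le n^{-2}$ for all $t$. A weight multiplies signals and codes entrywise, according to location.

**Theorem 7** (Stable and local recovery)**.** *Let $\mathbf D$ be as in Theorem 6, and let $\hat{\boldsymbol\Gamma}$ minimize*
$$\|\boldsymbol\Gamma'\|_1+4m\|\mathbf Y-\mathbf D\boldsymbol\Gamma'\|_1 .$$
*For every $\mathcal T$ with $\|\mathcal T\|_{0,\infty}\le n^{1-\varepsilon}$ and every slowly varying $w$,*
$$\|w(\hat{\boldsymbol\Gamma}-\boldsymbol\Gamma)\|_1\le3\|w\boldsymbol\Gamma_{\mathcal T^c}\|_1+12m\|w\mathbf E\|_1 .$$

The choice $w\equiv1$ gives a global bound. The choice $w(t)=e^{-\mathrm{dist}(t,t_0)/n^2}$ bounds the error near $t_0$, with exponentially small contributions from distant noise and distant dense regions. The same minimizer satisfies all these bounds, and computing it requires no knowledge of the noise level.

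## VII. Conclusion and Open Problems

Neither shift invariance nor Fourier structure forces the square-root bottleneck on explicit constructions. In both settings, BP can be guaranteed to succeed with an essentially optimal sparsity exponent. Several questions remain:

- Our constants are large, and we make no claim at practical filter lengths.
- We keep $m$ fixed. Can it grow polynomially with $n$?
- Can the overhead in Theorem 3 be made polylogarithmic?
- Can explicit convolutional dictionaries satisfy the Stripe-RIP of [3] at nearly linear sparsity? Inequality (4) does not imply this.

## Appendix

### A. Kernels and Tiles

Let $\psi$ be the inverse Fourier transform of the probability density proportional to $e^{-1/(1-\xi^2)}$ on $(-1,1)$. It is real and even, and $|\psi|\le\psi(0)=1$. It also satisfies the classical bound $|\psi(x)|\le Ce^{-c\sqrt{|x|}}$.

For a box $B$, define $\phi_B$ to be zero outside $B$, and on $B$ put
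$$\phi_B\Big(\sum_tj_ts_t\Big)=\prod_t\psi(\lambda j_t/r_t).$$
Thus $\phi_B(0)=1$ and $|\phi_B|\le1_B$. Define also
$$U_B(\kappa)=\{\theta\in\mathbb T:\ \|s_t\theta\|\le\kappa\lambda/r_t\text{ for all }t\}.$$
These sets are symmetric, and
$$U_B(\kappa)+U_B(1)\subset U_B(\kappa+1),\qquad[-\rho,\rho]\subset U_B(1). \tag{5}$$

**Lemma 2.** *Let $B$ have volume $R$.*

*(a) There is $\phi'_B\in\ell_1$ with spectrum in $U_B(1)$ and $\|\phi_B-\phi'_B\|_1\le P^{-10}$.*

*(b) Every translate of $U_B(10)$ has measure at most $Q^{O(1)}/R$, and contains at most $Q^{O(1)}P/R$ points of $\frac1P\mathbb Z/\mathbb Z$.*

*Proof.* (a) Form $\phi'_B$ by placing mass $\prod_t\psi(\lambda j_t/r_t)$ at $\sum_tj_ts_t$ for every $(j_t)\in\mathbb Z^h$. Its transform is a product over $t$. By Poisson summation, the $t$-th factor vanishes unless $\|s_t\theta\|\le\lambda/r_t$. The added terms have total absolute mass at most $hC^hRe^{-c\sqrt\lambda}\le P^{-10}$.

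(b) Let $B_0\subset B$ be given by $|j_t|\le r_t/(60\lambda)$, so that $|B_0|\ge R/(60\lambda)^h$. For $\theta\in U_B(10)$ and such $j_t$, we have $\cos(2\pi j_ts_t\theta)\ge1/2$. Hence $\hat1_{B_0}(\theta)\ge2^{-h}|B_0|$.

The mean of $|\hat1_{B_0}|^2$ over $\mathbb T$ is $|B_0|$. So is its mean over any translate of the $P$-point grid, since the elements of $B_0$ are distinct modulo $P$. In both cases, $U_B(10)$ occupies a fraction at most $4^h/|B_0|\le(240\lambda)^h/R$. ∎

To suppress a bump away from its center, we use the fact that an integer has few prime divisors, as in [16]. For $1/P\le\eta\le1$, choose $p$ uniformly among the first $\lceil2\eta^{-1}\log_2P\rceil$ primes. Then choose $\xi$ uniformly in $\frac1p\mathbb Z/\mathbb Z$. Let $\Xi_\eta$ be the symmetric set of possible values, and let $\mathbb E_\xi$ denote this finite average. Since $\mathbb E_\xi e_\xi(j)$ is the fraction of these primes that divide $j$,
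$$0\le\mathbb E_\xi e_\xi(j)\le\eta\quad(0<|j|\le P^2),\qquad|\Xi_\eta|=O(\eta^{-2}\log^3P). \tag{6}$$

**Lemma 3.** *Let $\|z\|_\infty\le1$, with the support of $z$ partitioned as in Lemma 1. For arbitrary frequencies $\beta_i$,*
$$\Big\|z-\sum_B\sum_{i\in S_B}z(i)\,\mathbb E_\xi\,(e_{\xi+\beta_i}\phi_B)(\cdot-i)\Big\|_\infty\le\Lambda\eta .$$
*The same holds modulo $P$ when the support lies in $[0,P)$.*

*Proof.* By (6), each averaged kernel equals $1$ at $0$ and is bounded by $\eta1_B$ elsewhere. The error is therefore at most $\eta\sum_B1_{S_B}*1_B\le\Lambda\eta$. ∎

A *tile* $T$ is specified by a box $B$, a finite set $\Xi\subset\mathbb T$ and a shift $\beta$. It determines the nested sets
$$T(\kappa)=U_B(\kappa)+\Xi+\beta .$$

**Lemma 4.** *For $1\le\kappa\le4$, there is $\chi\in\ell_1$, called the $\kappa$-cutoff of $T$, with spectrum in $T(\kappa+2)$ and with $\hat\chi=1$ on $T(\kappa)$. It satisfies $\|\chi\|_1\le Q^{O(1)}|\Xi|$. For every bounded $y$,*
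$$\|\chi*y\|_\infty\le Q^{O(1)}|\Xi|\Big(\tfrac1R\big\||y|*1_B\big\|_\infty+P^{-10}\|y\|_\infty\Big). \tag{7}$$

*Proof.* Put
$$\chi(j)=\frac{\phi'_B(j)}{\phi'_B(0)}\int_{T(\kappa+1)}e_\theta(j)\,d\theta .$$
Then $\hat\chi$ is the convolution of $1_{T(\kappa+1)}$ with a function of integral one that vanishes outside $U_B(1)$. The spectral claims follow from (5). Lemma 2(b) gives $|\chi|\le Q^{O(1)}|\Xi|R^{-1}|\phi'_B|$. Both bounds now follow from Lemma 2(a) and $|\phi_B|\le1_B$. ∎

Write $\chi_{B,\theta}$ for the $1$-cutoff with $\Xi=\{0\}$ and shift $\theta$. Its spectrum lies in $U_B(3)+\theta$, and convolution with it fixes $e_\theta\phi'_B$. Therefore
$$\|\chi_{B,\theta}*y-y\|_\infty\le P^{-9}\quad\text{whenever }y=(e_\theta\phi_B)*z\text{ and }\|z\|_\infty\le1. \tag{8}$$

### B. Proof of Theorem 3

Take $P=N$ and $u=1$. If $N$ is bounded by a constant, or if $k>(b/(16h))^h$, use all $N$ frequencies. The size bound follows from (3), and (1) is immediate.

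Otherwise, let $J=1+\log_2N$. For each power of two $s\le k$, let $R_s$ be the largest power of two with $sR_s\le(b/(16h))^h$, and put
$$\eta_s=\frac{\sqrt{s/k}}{20J\Lambda}.$$
Let $\Omega$ consist of the points of $\frac1N\mathbb Z/\mathbb Z$ in
$$\bigcup_s\ \bigcup_{B\in\mathcal B(1,R_s)}\big(U_B(1)+\Xi_{\eta_s}\big).$$
It can be listed in polynomial time. By (3) and Lemma 2(b), each translate of $U_B(1)$ contributes at most $sQ^{O(1)}$ points. By (6), there are at most $(k/s)Q^{O(1)}$ translates at scale $s$. Thus $|\Omega|\le kQ^{O(1)}$.

Let $z$ be $s$-sparse with $\|z\|_\infty\le1$. Apply Lemma 3 modulo $N$ with all $\beta_i=0$, and replace each $\phi_B$ by $\phi'_B$. Periodizing a sequence restricts its Fourier transform to the grid. We obtain a vector whose discrete Fourier transform is supported in $\Omega$, and whose $\ell_\infty$ distance from $z$ is at most
$$\Lambda\eta_s+\Lambda N^{-10}\le\frac{\sqrt{s/k}}{10J}.$$

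Next let $z$ be $k$-sparse with $\|z\|_2=1$. Sort its entries by decreasing magnitude. Those of ranks $s,\dots,2s-1$ have magnitude at most $s^{-1/2}$. Approximate each such block as above and add the results. This gives a vector $v$, with transform supported in $\Omega$, such that
$$\|v-z\|_\infty\le\frac1{10\sqrt k},\qquad\text{and hence}\qquad\|v\|_2\le2\sqrt{N/k}.$$

Given $x$ and $|S|\le k$ with $x_S\neq0$, take $z=x_S/\|x_S\|_2$. Parseval's identity gives $|\langle v,x\rangle|\le\|v\|_2\sqrt{|\Omega|/N}\,\|Ax\|_2$. Hence
$$\|x_S\|_2\le\frac{\|x\|_1}{10\sqrt k}+2\sqrt{|\Omega|/k}\,\|Ax\|_2 .$$
Substituting $\|x\|_1\le\sqrt k\|x_S\|_2+\|x_{S^c}\|_1$ proves (1). ∎

### C. Proof of Theorem 5

Implied constants may now depend on the fixed parameters. We begin with two ways of producing adequate sets.

**Lemma 5.** *(a) Fix $\alpha>0$, and let $R\le P^\alpha$ and $\delta\ge2\alpha$. For any $u$ and any shifts $\beta_B$, the set*
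$$\bigcup_{B\in\mathcal B(u,R)}\big(U_B(3)+\Xi_\eta+\beta_B\big)$$
*is $(\delta,\delta-2\alpha,W_*\eta,W_*)$-adequate. Here $W_*=Q^{O(1)}$ does not depend on $\eta$.*

*(b) If $\Omega$ is $(\delta,\delta',\eta,W)$-adequate and $\Omega'$ is $(\delta',\delta'',\eta',W')$-adequate, then $\Omega\cap\Omega'$ is $(\delta,\delta'',\eta+W\eta',WW')$-adequate.*

*Proof.* (a) Let $z\in\mathcal S(\delta)$. By (3), Lemma 1 applies to its support. Set
$$y_{B,\xi}=(e_{\xi+\beta_B}\phi_B)*(z1_{S_B}).$$
This sequence is bounded by $b$. Its support is covered by $|B|\le P^{2\alpha}$ translates of the support of $z$. Thus $y_{B,\xi}/b\in\mathcal S(\delta-2\alpha)$.

By Lemma 3 and (8), the sum $\sum_B\mathbb E_\xi\,\chi_{B,\xi+\beta_B}*y_{B,\xi}$ is within $2\Lambda\eta$ of $z$. Since $\mathbb E_\xi$ is an average, the total norm of the kernels is at most $\Lambda Q^{O(1)}$, independently of $\eta$.

(b) Approximate $z$ by $\sum_qf_q*z_q$ using $\Omega$, and then approximate each $z_q$ using $\Omega'$. The spectrum of a convolution is the intersection of the two spectra. ∎

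Next we move tiles apart, using the method of conditional expectations [20].

**Lemma 6.** *Fix $\alpha>0$. Consider $Q^{O(1)}$ pairs $(B,\Xi)$, where each $B$ has volume at least $P^\alpha/2$ and each $\Xi$ is symmetric of size $Q^{O(1)}$. In polynomial time one can assign a shift $\beta$ to each pair so that the following holds. If each pair gives two tiles, with shifts $\beta$ and $-\beta$, then every frequency lies in at most $6/\alpha$ of the sets $T(6)$.*

*Proof.* Let $T_1,\dots,T_J$ be the unshifted tiles, and work on the grid $P^{-2}\mathbb Z/\mathbb Z$. By (5) and Lemma 2(b), the fraction of grid points in $T_j(7)$ is at most the measure of $T_j(8)$. This is at most $f=Q^{O(1)}P^{-\alpha}$.

Choose grid shifts $\beta_j$ one at a time, each minimizing
$$\sum_{\theta\text{ in the grid}}\ \prod_{j'\le j}\Big(1+\frac{1_{T_{j'}(7)+\beta_{j'}}(\theta)}{Jf}\Big).$$
Averaging over the next shift shows that each step multiplies this sum by at most $1+1/J$. Its final value is at most $eP^2$. Since $1/(Jf)\ge P^{\alpha-o(1)}$, no grid point is covered more than $3/\alpha$ times.

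By (5), rounding to the grid gives the same bound for the shifted sets $T_j(6)$ at every frequency. The tiles with shifts $-\beta_j$ are their reflections, so including them at most doubles the bound. ∎

For such a family, let $\chi_T$ be the $4$-cutoffs. For each set $c$ of tiles, define $\pi_c\in\ell_1$ by
$$\hat\pi_c=\prod_{T\in c}\hat\chi_T\prod_{T\notin c}(1-\hat\chi_T).$$
The spectrum of $\pi_c$ avoids $T(4)$ for every $T\notin c$. Any product of more than $6/\alpha$ distinct factors $\hat\chi_T$ vanishes. Hence $\pi_c=0$ for $|c|>6/\alpha$, and expanding the products leaves only $Q^{O(1)}$ terms, each of bounded degree. This gives
$$\sum_c\hat\pi_c=1,\qquad\sum_c\|\pi_c\|_1=Q^{O(1)}. \tag{9}$$
Every term of $\hat\pi_\emptyset-1$ contains a factor $\hat\chi_T$. Therefore, for bounded $y$,
$$\|\pi_\emptyset*y-y\|_\infty\le Q^{O(1)}\max_T\|\chi_T*y\|_\infty. \tag{10}$$

Now fix
$$\alpha=\frac\delta4,\qquad L=\Big\lceil\frac6\alpha\Big\rceil,\qquad\alpha'=\frac{\delta}{4L},\qquad G=\Big\lceil\frac2{\alpha'}\Big\rceil,\qquad\gamma=\frac{\delta}{4G}.$$
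Let $R$ and $R'$ be the largest powers of two not exceeding $P^\alpha$ and $P^{\alpha'}$, respectively. The next lemma provides the independent directions for the holes.

**Lemma 7.** *In polynomial time one can find $u_1,\dots,u_G\in\{1,\dots,P-1\}$ with the following property. Let $B\in\mathcal B(1,R)$, and suppose that $1_S\in\mathcal S(\delta)$ and $1_S*1_B\le b$. Then $S$ has a partition $S_1,\dots,S_G$ such that*
$$1_{S_g}*1_B*1_{B'}\le Q^{O(1)}P^{-\gamma}R'\qquad\text{for all }g\text{ and all }B'\in\mathcal B(u_g,R'). \tag{11}$$

*Proof.* **Choosing the dilations.** Let $\nu_u$ be the average, over $B'\in\mathcal B(u,R')$, of the uniform distribution on $2B'$. Modulo $P$, it is the dilation of $\nu_1$ by $u$, and its values are at most $1/R'$. Since $P$ is prime, Parseval's identity gives, for any distribution $\mu$ on $\mathbb Z_P$,
$$\frac1{P-1}\sum_{u\ne0}\|\mu*\nu_u\|_{\ell_2(\mathbb Z_P)}^2\le\frac1P+\frac2{R'}\|\mu\|^2_{\ell_2(\mathbb Z_P)} .$$
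Choose each $u_g$ in turn to minimize the resulting norm. Then $\nu=\nu_{u_1}*\dots*\nu_{u_G}$ satisfies
$$\|\nu\bmod P\|_2^2\le\frac2P+\Big(\frac2{R'}\Big)^G\le\frac3P. \tag{12}$$

**Finding one good point.** For non-empty $A\subset S$, put $F_0=1_A$ and $F_q=1_A*1_{2qB}$ for $1\le q\le G$. The set $2qB$ is covered by $(2q)^h$ translates of $B$, so $F_q\le Q^{O(1)}$. We claim that some $i\in A$ and some $g$ satisfy
$$(F_1*\nu_{u_g})(i)\le P^{-\gamma}. \tag{13}$$

Suppose not. If $F_q(j)\ne0$, then $j\in i+2qB$ for some $i\in A$. For this $i$, we have $F_{q+1}(j-y)\ge F_1(i-y)$ for all $y$. Hence $F_{q+1}*\nu_{u_{q+1}}>P^{-\gamma}$ on the support of $F_q$, and so
$$F_q\le Q^{O(1)}P^\gamma\,F_{q+1}*\nu_{u_{q+1}}\qquad(0\le q<G).$$
Iterating, and evaluating at any $i\in A$, gives
$$1\le Q^{O(1)}P^{\delta/4}(F_G*\nu)(i).$$

The distribution $\nu$ is supported in $[-GPb,GPb]$. In that interval, $F_G(i-\cdot)$ has at most $Q^{O(1)}RP^{1-\delta}\le Q^{O(1)}P^{1-3\delta/4}$ non-zeros. Reducing modulo $P$, and using Cauchy–Schwarz with (12), yields
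$$(F_G*\nu)(i)\le Q^{O(1)}P^{-3\delta/8}.$$
For large $P$ these two bounds are incompatible, which proves the claim.

**Partitioning.** Starting from $A=S$, repeatedly move a point satisfying (13) from $A$ to $S_g$.

To check (11) at a point $j$, consider the elements of $S_g$ that contribute there. If there are any, let $i$ be the first one moved, and let $A$ be the set just before that move. All the contributing elements belong to $A$. Write $j=i+x+x'$ with $x\in B$ and $x'\in B'$.

Each contributing representation $j=i'+y+y'$ gives a distinct representation $i=i'+(y-x)+(y'-x')$, with terms in $A$, $2B$ and $2B'$. The left side of (11) at $j$ is therefore at most
$$(F_1*1_{2B'})(i)\le|\mathcal B(u_g,R')|\,|2B'|\,(F_1*\nu_{u_g})(i)\le Q^{O(1)}R'P^{-\gamma}. \qquad∎$$

**The construction.** Put $\eta=Q^{-K}$ and $\eta_1=\eta/(2\Lambda)$. For each $B\in\mathcal B(1,R)$ and each $g\le G$, take one copy of the pair $(B,\Xi_{\eta_1})$. Apply Lemma 6 to all these pairs together. Call the resulting tiles *hosts*, and denote their shifts by $\pm\beta_{B,g}$. Write $g(T)$ for the index of a host $T$. Let $\pi_c$ be the kernels in (9) for the hosts, and let $W_0=Q^{O(1)}$ bound their total norm.

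Next put $\eta_2=\eta/(LW_*^LW_0)$. For each $g$ separately, apply Lemma 6 with exponent $\alpha'$ to the pairs $(B',\Xi_{\eta_2})$, $B'\in\mathcal B(u_g,R')$. Call the resulting tiles the *holes* of index $g$, and let $H_g(\kappa)$ be the union of their sets at level $\kappa$. Let $\sigma_g$ be the kernel $\pi_\emptyset$ for these holes. Its spectrum avoids $H_g(4)$.

With $T$ ranging over the hosts, define
$$\Omega^+=\bigcup_T\big(T(3)\setminus H_{g(T)}(4)\big),\qquad\Omega^-=\bigcap_T\big(T(4)^c\cup H_{g(T)}(3)\big).$$
Both sets are symmetric. They are Boolean combinations of polynomially many arcs with rational endpoints, so they can be computed in polynomial time.

**Separation.** Suppose $\theta\in T(3)\setminus H_{g(T)}(4)$ and $\|\theta'-\theta\|\le\rho$. By (5), $\theta'\in T(4)\setminus H_{g(T)}(3)$. Thus $\theta'\notin\Omega^-$.

**Adequacy of $\Omega^-$.** Let $z\in\mathcal S(\delta)$, and let $c$ be a set of at most $L$ hosts. Since $2L\alpha'=\delta/2$, repeated use of Lemma 5 shows that
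$$\bigcap_{T\in c}H_{g(T)}(3)\quad\text{is }\big(\delta,\ \delta/2,\ LW_*^L\eta_2,\ W_*^L\big)\text{-adequate.}$$
Let $v_c$ be the corresponding approximation of $z$, with $v_\emptyset=z$. Set $v=\sum_c\pi_c*v_c$. By (9),
$$\|v-z\|_\infty\le\sum_c\|\pi_c\|_1\|v_c-z\|_\infty\le\eta .$$

Let $f$ be one of the kernels in $v_c$. The spectrum of $\pi_c*f$ lies in $H_{g(T)}(3)$ for $T\in c$, and avoids $T(4)$ for $T\notin c$. It therefore lies in $\Omega^-$. The total norm of these kernels is at most $W_0W_*^L=Q^{O(1)}$.

**Adequacy of $\Omega^+$.** Let $z\in\mathcal S(\delta)$. Partition its support by Lemma 1 using $\mathcal B(1,R)$. Then split each $S_B$ into sets $S_{B,g}$ by Lemma 7. Put
$$y_{B,g,\xi}=(e_{\xi+\beta_{B,g}}\phi_B)*(z1_{S_{B,g}}),\qquad\xi\in\Xi_{\eta_1}.$$
As in Lemma 5, $y_{B,g,\xi}/b\in\mathcal S(\delta/2)$. By Lemma 3, the sum $\sum_{B,g}\mathbb E_\xi\,y_{B,g,\xi}$ is within $\eta/2$ of $z$.

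We also have $|y_{B,g,\xi}|\le1_{S_{B,g}}*1_B$. Combining (10), (7) and (11) gives
$$\|\sigma_g*y_{B,g,\xi}-y_{B,g,\xi}\|_\infty\le Q^{O(1)}P^{-\gamma}.$$
By (8), the same bound holds with $\sigma_g$ replaced by
$$f_{B,g,\xi}=\sigma_g*\chi_{B,\xi+\beta_{B,g}} .$$
This kernel has norm $Q^{O(1)}$ and spectrum in $\Omega^+$. Hence $\sum_{B,g}\mathbb E_\xi\,f_{B,g,\xi}*y_{B,g,\xi}$ has the form required by Definition 4. Its distance from $z$ is at most $\eta/2+Q^{O(1)}P^{-\gamma}$, which is at most $\eta$ for large $P$. ∎

### D. Proof of Theorem 6

**The passbands.** Choose a prime $P\in[\frac12n^{1-\varepsilon/4},\,n^{1-\varepsilon/4}]$ and put $\delta=\varepsilon/2$. For large $n$, we have $P^{1-\delta}\ge n^{1-\varepsilon}$.

For $\ell=1,\dots,m-1$ in turn, apply Theorem 5 with density exponent $2^{1-\ell}\delta$. This gives sets $\Omega_\ell^\pm$ and a norm bound $1\le W_\ell=Q^{O(1)}$. At step $\ell$, choose the constant $K$ so that
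$$Q^{-K}W_1\cdots W_{\ell-1}\le\frac1{20m}.$$
Define
$$\Omega_\ell=\Omega_1^-\cap\dots\cap\Omega_{\ell-1}^-\cap\Omega_\ell^+\quad(\ell<m),\qquad\Omega_m=\Omega_1^-\cap\dots\cap\Omega_{m-1}^- .$$
These sets are symmetric, and their pairwise distances are at least $\rho$. By Lemma 5(b), for each $\ell$, every $z\in\mathcal S(\delta)$ is within $1/20$ of some $v\in\ell_1$ with spectrum in $\Omega_\ell$. In particular, no $\Omega_\ell$ is empty.

**The filters.** Define the real, even sequences
$$p_\ell(j)=\psi(\rho j/4)\int_{\Omega_\ell+[-\rho/2,\rho/2]}e_\theta(j)\,d\theta .$$
The transform $\hat p_\ell$ is the indicator of the domain of integration, smoothed by a probability density on $[-\rho/4,\rho/4]$. It takes values in $[0,1]$, equals $1$ within distance $\rho/4$ of $\Omega_\ell$, and vanishes on the other passbands.

Since $\rho n\ge n^{\varepsilon/5}$, the tail of $p_\ell$ on $|j|\ge n/2$ is smaller than any inverse power of $n$. Truncating and rounding gives, in polynomial time, a real filter $\tilde p_\ell$ of length at most $n$ with $\|\tilde p_\ell-p_\ell\|_1\le n^{-10}$. By Parseval's identity, $c_\ell=\|\tilde p_\ell\|_2$ lies in $[1/n,\,1.1]$. Set $\mathbf d_\ell=\tilde p_\ell/c_\ell$.

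**The inequality.** Consider first a finitely supported code $\boldsymbol\Delta=(x_1,\dots,x_m)$ on $\mathbb Z$. Let $\mathcal T_\ell$ be the part of $\mathcal T$ in component $\ell$. Then $z=\mathrm{sign}(x_\ell)1_{\mathcal T_\ell}$ belongs to $\mathcal S(\delta)$. Choose $v$ with spectrum in $\Omega_\ell$ and $\|v-z\|_\infty\le1/20$, so that $\|v\|_\infty\le1.05$.

By Parseval's identity, $\langle v,p_{\ell'}*x_{\ell'}\rangle$ equals $\langle v,x_\ell\rangle$ when $\ell'=\ell$, and vanishes otherwise. Accounting for the truncation,
$$\big|c_\ell\langle v,\mathbf D\boldsymbol\Delta\rangle-\langle v,x_\ell\rangle\big|\le2n^{-9}\|\boldsymbol\Delta\|_1 .$$
It follows that
$$\|(x_\ell)_{\mathcal T_\ell}\|_1=\langle z,x_\ell\rangle\le\tfrac1{20}\|x_\ell\|_1+2\|\mathbf D\boldsymbol\Delta\|_1+2n^{-9}\|\boldsymbol\Delta\|_1 .$$
Summing over $\ell$ proves (4) on $\mathbb Z$.

For a cyclic code, repeat the code and the support $q$ times on $\mathbb Z$ and extend by zero. The stripe bound is preserved, and the boundary contributions are bounded independently of $q$. Apply the inequality, divide by $q$, and let $q\to\infty$. This proves (4) for every $N\ge2n-1$.

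Finally, let $\boldsymbol\Gamma$ be supported on $\mathcal T$, and let $\boldsymbol\Delta\neq0$ satisfy $\mathbf D\boldsymbol\Delta=0$. Then
$$\|\boldsymbol\Gamma+\boldsymbol\Delta\|_1\ge\|\boldsymbol\Gamma\|_1+\|\boldsymbol\Delta\|_1-2\|\boldsymbol\Delta_{\mathcal T}\|_1\ge\|\boldsymbol\Gamma\|_1+\tfrac45\|\boldsymbol\Delta\|_1>\|\boldsymbol\Gamma\|_1. \qquad∎$$

### E. Proof of Theorem 7

Put $\boldsymbol\Delta=\hat{\boldsymbol\Gamma}-\boldsymbol\Gamma$. Each atom has $\ell_1$ norm at most $\sqrt n$, and $w$ varies by a factor at most $e^{1/n}$ across its support. Therefore
$$r:=\|\mathbf D(w\boldsymbol\Delta)-w\mathbf D\boldsymbol\Delta\|_1\le\frac2{\sqrt n}\|w\boldsymbol\Delta\|_1 .$$

Compare the minimizer with the code $(1-w)\hat{\boldsymbol\Gamma}+w\boldsymbol\Gamma$. The residual of this code is within $\ell_1$ distance $r$ of $(1-w)(\mathbf Y-\mathbf D\hat{\boldsymbol\Gamma})+w\mathbf E$. Optimality and the triangle inequality give
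$$\|w\hat{\boldsymbol\Gamma}\|_1+4m\|w(\mathbf E-\mathbf D\boldsymbol\Delta)\|_1\le\|w\boldsymbol\Gamma\|_1+4m\|w\mathbf E\|_1+4mr .$$
The two terms on the left satisfy
$$\|w\hat{\boldsymbol\Gamma}\|_1\ge\|w\boldsymbol\Gamma\|_1+\|w\boldsymbol\Delta\|_1-2\|w\boldsymbol\Delta_{\mathcal T}\|_1-2\|w\boldsymbol\Gamma_{\mathcal T^c}\|_1,$$
$$\|w(\mathbf E-\mathbf D\boldsymbol\Delta)\|_1\ge\|\mathbf D(w\boldsymbol\Delta)\|_1-r-\|w\mathbf E\|_1 .$$
Substitute these bounds and apply (4) to $w\boldsymbol\Delta$. The terms in $\|\mathbf D(w\boldsymbol\Delta)\|_1$ cancel, leaving
$$\Big(\frac45-\frac{16m}{\sqrt n}\Big)\|w\boldsymbol\Delta\|_1\le2\|w\boldsymbol\Gamma_{\mathcal T^c}\|_1+8m\|w\mathbf E\|_1 .$$
For large $n$, the factor on the left is at least $2/3$. ∎
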